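# Hilbert's tenth problem and Tarski's problems for free skew fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Hilbert's tenth problem is unsolvable over every free skew field of rank at least two, over any ground field. We also classify these skew fields up to elementary equivalence. The classification follows from the fact that their first-order language is as expressive as weak second-order logic.

§0. Introduction

Part I.

§1. Derivations and Dimension Inequalities

§2. The Operators $z\mapsto xz-zg$

Part II.

§3. Integers and Finite Sequences

§4. The Main Theorem

## §0. Introduction

Let $k$ be a commutative field, $X$ a set with at least two elements, and $k\langle X\rangle$ the free associative $k$-algebra on $X$. This algebra has a universal division ring of fractions
$$k\langle X\rangle\subset \mathcal D_k(X),$$
the *free skew field* of rank $|X|$ over $k$ (cf. [Amitsur], [Cohn1]). Its elements are the rational functions in the non-commuting variables $X$. For any class of free objects one asks whether solvability of equations is decidable, whether the first-order theory is decidable, and whether that theory depends on the rank. The last two questions were raised by Tarski for groups. For groups one has the following theorem.

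**Theorem A** ([Makanin], [Sela], [Kharlampovich-Myasnikov1]). *Solvability of finite systems of equations in a free group is decidable. Any two non-abelian free groups are elementarily equivalent.*

Free algebras behave differently. For a ring $R$, let $\mathbb S(R)$ be the three-sorted structure consisting of $R$, the ordered semiring $\mathbb N$, and the set of finite sequences in $R$. It carries the length function and the relation "the $l$-th entry of $s$ is $d$". Its first-order logic is the *weak second-order logic* of $R$.

**Theorem B** ([Kharlampovich-Myasnikov2], [Kharlampovich-Myasnikov3]). *Let $k$, $k'$ be fields, and let $X$, $X'$ be finite sets with at least two elements. Solvability of finite systems of equations in $k\langle X\rangle$ is undecidable. The rings $k\langle X\rangle$ and $k'\langle X'\rangle$ are elementarily equivalent if and only if $|X|=|X'|$ and $\mathbb S(k)\equiv\mathbb S(k')$.*

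The word problem of $\mathcal D_k(X)$ is solvable relative to $k$ (cf. [Cohn3]). Over $\mathbb Q$ it is even solvable in polynomial time (cf. [Garg-Gurvits-Oliveira-Wigderson]). The next questions are the following.

**Question 1.** Can one decide whether a system of equations has a solution in non-commutative rational functions? Is the first-order theory of $\mathcal D_k(X)$ decidable?

**Question 2.** Are free skew fields of different ranks elementarily equivalent?

Theorem B depends on divisibility, and on the fact that the centralizer of a letter $x$ is the polynomial ring $k[x]$. In $\mathcal D_k(X)$ divisibility is trivial, and the centralizer of $x$ is $k(x)$. For some ground fields Question 1 therefore has a negative answer by known results on $k(x)$: for instance for formally real fields (cf. [Denef]) and for finite fields of odd order (cf. [Pheidas]).

This reduction gives nothing for $k=\mathbb C$, since even the decidability of the full theory of $\mathbb C(x)$ is a long-standing open problem (cf. [Scanlon], [Dembner-Franklin]). Nor does it say anything about the rank. We know of no earlier answer to Question 1 for $k=\mathbb C$, or to Question 2 for any $k$. We answer both questions over every field.

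**Theorem C.** *Let $k$, $k'$ be fields, and let $X$, $X'$ be sets with at least two elements.*

(i) *Fix distinct $x,y\in X$. No algorithm decides whether a finite system of non-commutative polynomial equations with coefficients in $\mathbb Z\langle x,y\rangle$ has a solution in $\mathcal D_k(X)$.*

(ii) *The first-order theory of $\mathcal D_k(X)$, in the language of rings without parameters, is undecidable.*

(iii) *We have $\mathcal D_k(X)\equiv\mathcal D_{k'}(X')$ if and only if $\mathbb S(k)\equiv\mathbb S(k')$ and the sets $X$, $X'$ are either both infinite or of the same finite cardinality.*

(iv) *For each $n\ge2$ there is a sentence $\Psi_n$ with the following property. A division ring which is finitely generated, as a division ring, over its centre satisfies $\Psi_n$ if and only if it is a free skew field of rank $n$ over its centre.*

Assertions (ii)–(iv) rest on a description of all definable sets.

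**Theorem D.** *There is a computable map $\varphi\mapsto\varphi^*$, from weak second-order formulas whose free variables are ring variables to first-order formulas of rings, such that*
$$\mathbb S(D)\models\varphi(\bar d)\iff D\models\varphi^*(\bar d)$$
*for every free skew field $D$ of rank at least two and every tuple $\bar d$ in $D$.*

**Note.** The coefficients $x,y$ are used in an essential way in Theorem C (i). We do not settle whether the existential theory without parameters is decidable. Our results say nothing new about the commutative field $\mathbb C(x)$.

*Strategy of Proof.* Write $D=\mathcal D_k(X)$ and $K=k(x)$. For $g\in K\setminus k$ we study the existentially definable additive group
$$I_g=\{xz-zg\mid z\in D\}.$$

*Step 1.* Differentiating with respect to $y$ gives a necessary condition for membership in $I_g$. It shows that, for $f,h\in K$, one has $fy-yh\in I_g$ exactly when $h=f(g)$. Thus composition of rational functions in one variable is described by an equation over $D$.

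*Step 2.* Composition singles out the powers $x^n$ and multiplies their exponents. This proves Theorem C (i).

*Step 3.* A finite-dimensional $k$-subspace of $D$ cannot be very dependent over several conjugates of $K$ at once. From this we deduce that $d\in D$ is determined by the classes modulo $I_g$ of six elements of the form $y^idy^j$.

*Step 4.* The groups $I_g$ satisfy a Chinese remainder theorem. Together with Step 3, this codes a sequence of any finite length in $D$ by seven elements, and Theorem D follows.

*Step 5.* The rank and the property of being free are expressible in weak second-order logic. This yields the rest of Theorem C.

The derivations we use are the classical ones of free differential calculus (cf. [Fox], [Bergman-Dicks], [Voiculescu]). Schofield used them to show that the rank of a free skew field is an isomorphism invariant (cf. [Schofield]). The dimension count in Step 3 is of the same kind as the Schreier formula of [Lewin1]. Coding sequences by remainders is Gödel's device; see [Rumely] for its use in global fields. Theorem C (iv) is a form of quasi-finite axiomatizability in the sense of [Nies]. As far as we know, the use of the groups $I_g$ to define composition and to separate elements is new.

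Part I is algebraic: §1 establishes the dimension inequalities, and §2 applies them to the groups $I_g$. Part II draws the logical consequences: §3 interprets the integers and finite sequences, and §4 completes the proof of Theorem C.

# Part I

This part uses only one property of free skew fields, the existence of two partial derivatives. We work with any division algebra having that property.

## §1. Derivations and Dimension Inequalities

An $n\times n$ matrix over $k\langle X\rangle$ is *full* if it is not the product of an $n\times(n-1)$ matrix and an $(n-1)\times n$ matrix. We use the following facts. See [Cohn2], Chapter 7, for the first two, and [Lewin2] for the third.

**(F1)** A square matrix over $k\langle X\rangle$ is invertible over $\mathcal D_k(X)$ if and only if it is full. Every ring homomorphism from $k\langle X\rangle$ which makes all full matrices invertible extends uniquely to $\mathcal D_k(X)$.

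**(F2)** Every element of $\mathcal D_k(X)$ has the form $uA^{-1}v$, where $A$ is a full matrix, $u$ a row and $v$ a column over $k\langle X\rangle$.

**(F3)** If $F$ is the free group on $X$, with a bi-invariant total order, then $\mathcal D_k(X)$ embeds over $k$ in the Mal'cev–Neumann division ring $k((F))$.

Let $D$ be a division algebra over $k$. All $D$-bimodules are assumed to be centralized by $k$, and all derivations to be $k$-linear. Set
$$B=D\otimes_kD,\qquad e=1\otimes1,\qquad a(p\otimes q)b=ap\otimes qb.$$
For $\alpha=\sum p_j\otimes q_j\in B$ and an element $m$ of a bimodule $M$, write $\alpha\cdot m=\sum p_jmq_j$. The map $\alpha\mapsto\alpha\cdot m$ is a homomorphism of bimodules, whose image we denote by $DmD$. Note that $\alpha\cdot e=\alpha$.

If $\Delta:D\to M$ is a derivation, the inverse image of a sub-bimodule of $M$ is a division subalgebra of $D$. Hence
$$\Delta(k(a))\subset D\,(\Delta a)\,D\qquad(a\in D).\tag{1.1}$$

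**Definition 1.1.** A pair $(x,y)$ in $D$ is *differentially free* if there are derivations $\partial_x,\partial_y:D\to B$ with
$$\partial_xx=\partial_yy=e,\qquad \partial_xy=\partial_yx=0.$$

**Lemma 1.2.** *Let $D=\mathcal D_k(X)$. Every map $\mu$ from $X$ to a $D$-bimodule $M$ extends to a derivation $D\to M$. In particular, two distinct letters form a differentially free pair.*

*Proof.* Make $D\oplus M$ a $k$-algebra in which $M$ is an ideal of square zero. Consider the homomorphism $k\langle X\rangle\to D\oplus M$ sending each letter $t$ to $(t,\mu(t))$. The image of a full matrix is invertible modulo $M$, hence invertible. By (F1) the homomorphism extends to $D$, and the first component of the extension is the identity. Its second component is the required derivation. ∎

*For the rest of Part I, $D$ is a division $k$-algebra with a differentially free pair $(x,y)$, and $K=k(x)$.*

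The element $x$ is transcendental over $k$. Indeed, suppose that it has minimal polynomial $\sum_{m\le n}c_mT^m$, with $c_n=1$. Applying $\partial_x$ gives
$$\sum_{i+j<n}c_{i+j+1}\,x^i\otimes x^j=0,$$
which contradicts the linear independence of $1,x,\dots,x^{n-1}$. Likewise $y$ is transcendental. By (1.1), $\partial_y$ vanishes on $K$.

Let $g\in K\setminus k$. For $f\in K$, write $f(g)$ for the result of substituting $g$ for $x$. We form the tensor product of $K$-vector spaces
$$B_g=D\otimes_KD,$$
where $f\in K$ acts on the first factor by $q\mapsto qf(g)$ and on the second by $p\mapsto fp$. Define a $k$-linear map
$$\pi_g:B\to B_g,\qquad p\otimes q\mapsto q\otimes p.$$
Since $q\otimes xp=qg\otimes p$ in $B_g$, we have
$$\pi_g(x\tau-\tau g)=0\qquad(\tau\in B).\tag{1.2}$$

The next lemma is well known for free skew fields.

**Lemma 1.3** (Centralizers). *The centralizer of $x$ in $D$ is $K$, and the centre of $D$ is $k$.*

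*Proof.* Suppose that $xd=dx$, and put $\tau=\partial_xd$. Then $x\tau-\tau x=d\otimes1-1\otimes d$. By (1.2) with $g=x$, we get $1\otimes d=d\otimes1$ in $B_x$. This is impossible if $1$ and $d$ are left linearly independent over $K$. Hence $d\in K$.

If $d$ also commutes with $y$, then applying $\partial_y$ to $dy=yd$ gives $d\otimes1=1\otimes d$ in $B$. Hence $d\in k$. ∎

Let $\delta:D\to B$ be the inner derivation $\delta a=a\otimes1-1\otimes a$, and put
$$a_i=y^{-i}xy^i\qquad(i\in\mathbb Z).$$

**Lemma 1.4** (Independence of Conjugates). *If $\alpha_s,\dots,\alpha_{s+n}\in B$ satisfy $\sum_i\alpha_i\cdot\delta a_i=0$, then all $\alpha_i$ vanish. In particular, the sum $\sum_{i\in\mathbb Z}D(\delta a_i)D$ is direct.*

*Proof.* We use induction on $n$. Applying the automorphism $d\mapsto y^{-1}dy$ to both factors of $B$ shifts the indices by one. So the assertion is independent of $s$, and we take $s=0$.

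Let $\Delta:D\to B$ be any derivation. The linear map $p\otimes q\mapsto-p\,\Delta q$ sends $p(\delta a)q=pa\otimes q-p\otimes aq$ to $p(\Delta a)q$. Therefore
$$\sum_{i=0}^n\alpha_i\cdot\Delta a_i=0.\tag{1.3}$$
If $n=0$, the choice $\Delta=\partial_x$ gives $\alpha_0=0$.

If $n\ge1$, choose $\Delta d=(\partial_yd)\cdot(ye)$. Then $\Delta x=0$, $\Delta y=ye$ and $\Delta(y^{-1})=-ey^{-1}$. From $a_i=y^{-1}a_{i-1}y$ we obtain
$$\Delta a_0=0,\qquad \Delta a_i=\delta a_i+y^{-1}(\Delta a_{i-1})y.$$
It follows that
$$\Delta a_i\in\delta a_i+\sum_{1\le j<i}D(\delta a_j)D\qquad(i\ge1).$$
Thus (1.3) can be written as $\sum_{j=1}^n\beta_j\cdot\delta a_j=0$ with $\beta_n=\alpha_n$. The induction hypothesis gives $\alpha_n=0$. Applied once more, now to the original relation, it shows that the remaining $\alpha_i$ vanish. ∎

For a subset $V\subset D$, we write $KV$ and $VK$ for its left and right $K$-spans.

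**Proposition 1.5** (Expansion). *Let $V\subset D$ be a $k$-subspace of finite dimension $r\ge1$. Then*
$$\sum_{i=0}^2\dim_K(Ky^iV)\ge2r+1,\qquad \sum_{i=0}^2\dim_K(Vy^iK)\ge2r+1.$$

*Proof.* Put $K_i=k(a_i)=y^{-i}Ky^i$ and
$$r_i=\dim_{K_i}(K_iV)=\dim_K(Ky^iV).$$
The kernel $N\subset B$ of the multiplication map $D\otimes_kV\to D$ is a left $D$-vector space of dimension $r-1$. The kernel $N_i$ of the multiplication map $K_i\otimes_kV\to K_iV$ has dimension $r-r_i$ over $K_i$. Its left $D$-span $DN_i\subset N$ is isomorphic to $D\otimes_{K_i}N_i$, so it has dimension $r-r_i$ over $D$.

If $\sum c_j\otimes v_j\in N_i$, with $c_j\in K_i$, then
$$\sum c_j\otimes v_j=\sum(\delta c_j)v_j+1\otimes\sum c_jv_j=\sum(\delta c_j)v_j.$$
By (1.1), it follows that $DN_i\subset D(\delta a_i)D$. Lemma 1.4 now shows that the sum $DN_0+DN_1+DN_2$ is direct. Hence $\sum_{i=0}^2(r-r_i)\le r-1$, which is the first inequality.

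For the second, argue in the same way with the right $D$-vector space $V\otimes_kD$ and the fields $K_{-i}$. Here $\dim_{K_{-i}}(VK_{-i})=\dim_K(Vy^iK)$, and $\sum v_j\otimes c_j=-\sum v_j(\delta c_j)$ whenever $\sum v_jc_j=0$. ∎

The *rank* $\operatorname{rk}\tau$ of an element of $B$ or of $B_g$ is the least number of pure tensors whose sum is $\tau$. It is subadditive, and $\pi_g$ does not increase it.

**Lemma 1.6.** *Let $\tau=\sum_{j=1}^rp_j\otimes q_j\in B$ and $g\in K\setminus k$. Then*
$$\operatorname{rk}\pi_g(\tau)\ \ge\ \dim_K\Bigl(\sum_jKp_j\Bigr)+\dim_K\Bigl(\sum_jq_jK\Bigr)-r.$$

*Proof.* Let $s$ be the dimension of the span of the $p_j$ in the second factor of $B_g$, and let $s'$ be that of the span of the $q_j$ in the first. In bases of these spans, the matrix of $\pi_g(\tau)=\sum q_j\otimes p_j$ is the product of an $s'\times r$ matrix of rank $s'$ and an $r\times s$ matrix of rank $s$. By Sylvester's inequality its rank is at least $s+s'-r$. Finally, $s'$ is the dimension of the right span of the $q_j$ over the subfield $k(g)$ of $K$. Hence $s'\ge\dim_K\sum q_jK$. ∎

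## §2. The Operators $z\mapsto xz-zg$

We keep the notation of §1. For $g\in K\setminus k$, set
$$I_g=\{xz-zg\mid z\in D\}.$$
Since $K$ is commutative, $I_g$ is stable under left and right multiplication by $K$. Since $\partial_y$ vanishes on $K$, formula (1.2) gives
$$c\in I_g\ \Longrightarrow\ \pi_g(\partial_yc)=0.\tag{2.1}$$

**Proposition 2.1** (Composition). *Let $f,h\in K$ and $g\in K\setminus k$. Then $fy-yh\in I_g$ if and only if $h=f(g)$.*

*Proof.* The field $K$ acts on $D/I_g$ in two ways: $f$ acts by left multiplication by $f$, or by right multiplication by $f(g)$. The two actions agree on $k$ and on $x$, hence on all of $K$. Thus $fy-yf(g)\in I_g$.

Consequently, $fy-yh\in I_g$ if and only if $yc\in I_g$, where $c=f(g)-h\in K$. If $yc\in I_g$, then (2.1) gives $0=\pi_g(1\otimes c)=c\otimes1$, so $c=0$. ∎

Fix the six-element set
$$J=\{(0,0),(1,1),(2,2),(9,0),(10,1),(11,2)\}.$$
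The following is the main result of Part I.

**Proposition 2.2** (Separation). *Let $g\in K\setminus k$ and $d\in D$. If $y^idy^j\in I_g$ for all $(i,j)\in J$, then $d=0$.*

*Proof.* We first bound the rank of a derivative.

**Claim.** *If $c\in D$ and $y^icy^i\in I_g$ for $i=0,1,2$, then $\operatorname{rk}\partial_yc\le4$.*

Let $\tau=\partial_yc$ have rank $r\ge1$, and write $\tau=\sum_{j=1}^rp_j\otimes q_j$. The $k$-span $V$ of the $p_j$ and the $k$-span $V'$ of the $q_j$ both have dimension $r$. By the Leibniz rule,
$$\partial_y(y^icy^i)=y^i\tau y^i+(\partial_yy^i)\,cy^i+y^ic\,(\partial_yy^i).$$
Each of the last two terms has rank at most $i$. By (2.1) we therefore have $\operatorname{rk}\pi_g(y^i\tau y^i)\le2i$. Applying Lemma 1.6 to $y^i\tau y^i=\sum y^ip_j\otimes q_jy^i$, we get
$$\dim_K(Ky^iV)+\dim_K(V'y^iK)\le r+2i\qquad(i=0,1,2).$$
Add these three inequalities. Proposition 1.5 gives $4r+2\le3r+6$, which proves the claim.

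By hypothesis, the claim applies to $c=d$ and to $c=y^9d$. Hence the tensor
$$\partial_y(y^9d)-y^9\,\partial_yd=\sum_{l=0}^8y^l\otimes y^{8-l}d$$
has rank at most $8$. If $d\ne0$, then both families $(y^l)_{0\le l\le 8}$ and $(y^{8-l}d)_{0\le l\le 8}$ are linearly independent over $k$, and the rank is $9$. Therefore $d=0$. ∎

**Lemma 2.3** (Chinese Remainders). *Let $g_1,\dots,g_n\in K\setminus k$ be distinct, and let $c_1,\dots,c_n\in D$. There is $w\in D$ with $w-c_l\in I_{g_l}$ for every $l$.*

*Proof.* Make $D$ a module over the commutative polynomial ring $K[T]$, letting $K$ act by right multiplication and $T$ by left multiplication by $x$. Then $I_g=(T-g)D$. Choose $P_l\in K[T]$ with $P_l(g_l)=1$ and $P_l(g_m)=0$ for $m\ne l$, and take $w=\sum_lP_l\,c_l$. ∎

**Corollary 2.4** (Coding of Sequences). *For any $d_1,\dots,d_n\in D$ there is a family $(w_{ij})\in D^J$ with the following property. For each $l\in\{1,\dots,n\}$, the element $d_l$ is the unique $d\in D$ such that*
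$$w_{ij}-y^idy^j\in I_{x^l}\quad\text{for all }(i,j)\in J.$$

*Proof.* For each $(i,j)\in J$, apply Lemma 2.3 with $g_l=x^l$ and $c_l=y^id_ly^j$. Uniqueness follows from Proposition 2.2, applied to $d-d_l$. ∎

# Part II

We now express the results of §2 in the language of rings and prove the theorems stated in §0.

## §3. Integers and Finite Sequences

In this section $D$ is again a division $k$-algebra with a differentially free pair $(x,y)$. Let $Z$ be the set of $f\in D$ for which there exist $u,z,z'\in D$ with
$$fx=xf,\qquad fu=1,\qquad fy-yf^2=xz-zx^2,\qquad fy-yf^3=xz'-z'x^3.\tag{3.1}$$
For $f_1,f_2,h\in Z$, write $h=f_1\boxtimes f_2$ if there exists $z\in D$ with
$$f_1y-yf_1h^2=xz-zxf_2^2.\tag{3.2}$$

**Lemma 3.1** (Recovering the Integers). *We have $Z=\{x^n\mid n\in\mathbb Z\}$. Moreover, $x^l=x^n\boxtimes x^m$ if and only if $l=nm$.*

*Proof.* By Lemma 1.3 and Proposition 2.1, $Z$ consists of the $f\in K^\times$ satisfying $f(x^2)=f^2$ and $f(x^3)=f^3$. Every power of $x$ has this property.

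Conversely, let $f\in Z$, and choose $q\in\{2,3\}$ different from the characteristic of $k$. Let $S$ be the finite set of zeros and poles of $f$ in $\bar k^\times$. The equality $f(x^q)=f^q$ shows that $S$ is its own inverse image under the $q$-th power map. Thus $|S|=q|S|$, and $S$ is empty. So $f=cx^n$ with $c\in k^\times$, and $f(x^2)=f^2$ forces $c=1$.

For $f_1=x^n$, $f_2=x^m$ and $h=x^l$, apply Proposition 2.1 with $g=x^{2m+1}$, which is never constant. It shows that (3.2) is solvable if and only if $n+2l=n(2m+1)$, that is, $l=nm$. ∎

**Theorem 3.2** (Hilbert's Tenth Problem). *No algorithm decides whether a finite system of polynomial equations with coefficients in $\mathbb Z\langle x,y\rangle$ has a solution in $D$.*

*Proof.* A Diophantine equation over $\mathbb Z$ can be rewritten effectively as a system of equations of the forms
$$n_i=1,\qquad n_i+n_j=n_l,\qquad n_in_j=n_l.$$
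Introduce for each $n_i$ an unknown $f_i$ subject to (3.1). Replace the three kinds of equation by $f_i=x$, by $f_if_j=f_l$, and by the equation (3.2) for $f_l=f_i\boxtimes f_j$, using new auxiliary unknowns each time. By Lemma 3.1, the new system is solvable in $D$ if and only if the original one is solvable in $\mathbb Z$. The latter problem is undecidable by the theorem of Davis, Putnam, Robinson and Matiyasevich (cf. [Matiyasevich]). ∎

Next we interpret $\mathbb S(D)$ in $D$. To remove the parameters afterwards, we make the definitions for an arbitrary pair $(a,b)$ in an arbitrary division ring $E$.

Define $Z_{a,b}$ and the relation $\boxtimes$ by (3.1) and (3.2), with $(a,b)$ in place of $(x,y)$. Write $\boxplus$ for the multiplication of $E$. Let $N_{a,b}$ be the set of elements of $Z_{a,b}$ which are $\boxplus$-sums of four $\boxtimes$-squares. For $\mu,\nu\in N_{a,b}$, write $\mu\le\nu$ if $\nu=\mu\boxplus\lambda$ for some $\lambda\in N_{a,b}$. The intended zero of $N_{a,b}$ is $1\in E$, and the intended unit is $a$.

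An *$(a,b)$-code* of length $\nu\in N_{a,b}$ is a pair $(\nu,(w_{ij}))$, with $(w_{ij})\in E^J$, having the following property. For every $\lambda\in N_{a,b}$ with $a\le\lambda\le\nu$, there is exactly one $d\in E$ such that
$$w_{ij}-b^idb^j\in\{az-z\lambda\mid z\in E\}\quad\text{for all }(i,j)\in J.$$
We call this $d$ the *$\lambda$-th entry* of the code. Two codes are identified if they have the same length and the same entries.

**Definition 3.3.** The pair $(a,b)$ is *admissible* if the following hold.

(i) With the operations $\boxplus,\boxtimes$, the order $\le$, and the zero and unit above, $N_{a,b}$ is the non-negative part of a discretely ordered commutative ring.

(ii) Any code can be extended by one further entry, equal to any prescribed element of $E$.

An admissible pair is *standard* if $N_{a,b}\cong\mathbb N$.

Condition (i) is given by the usual finite list of axioms $\mathrm{PA}^-$, so admissibility is expressed by one first-order formula in $a,b$. For an admissible pair, the ring $E$, the semiring $N_{a,b}$ and the codes form a structure $\mathbb S_{a,b}$ in the language of $\mathbb S(E)$. It is interpreted in $E$ by formulas which do not depend on $E$.

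There is a code of length zero. By (ii), every finite sequence in $E$ therefore has a code. Hence
$$(a,b)\text{ standard}\ \Longrightarrow\ \mathbb S_{a,b}\cong\mathbb S(E),\text{ by an isomorphism which is the identity on }E.\tag{3.3}$$

**Lemma 3.4.** *A differentially free pair $(x,y)$ is standard.*

*Proof.* By Lemma 3.1 and Lagrange's four-square theorem, $n\mapsto x^n$ is an isomorphism from $\mathbb N$ to $N_{x,y}$. Thus every code has finitely many entries. By Corollary 2.4, every finite sequence has a code, which gives condition (ii). ∎

**Lemma 3.5** (Recognizing Standard Pairs). *There is a formula $\mathrm{St}(a,b)$ without parameters which defines the set of standard pairs in every division ring having at least one standard pair.*

*Proof.* Let $\mathrm{St}(a,b)$ say the following: $(a,b)$ is admissible, and for every admissible pair $(a',b')$ and every $\nu\in N_{a,b}$ there is an $(a',b')$-code whose entries include all elements of the set
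$$\{\mu\in N_{a,b}\mid\mu\le\nu\}.$$

If $(a,b)$ is standard, these sets are finite, so $\mathrm{St}(a,b)$ holds. Conversely, assume $\mathrm{St}(a,b)$ and take $(a',b')$ standard. Then all these sets are finite, so $N_{a,b}\cong\mathbb N$. ∎

**Theorem 3.6.** *The conclusion of Theorem D holds, with one and the same map $\varphi\mapsto\varphi^*$, for all division algebras containing a differentially free pair. The first-order theory of each such algebra is undecidable.*

*Proof.* Let $\varphi^*(\bar d)$ be the first-order formula
$$\exists a\,\exists b\ \bigl(\mathrm{St}(a,b)\ \wedge\ \text{"}\mathbb S_{a,b}\models\varphi(\bar d)\text{"}\bigr).$$
The first assertion follows from Lemmas 3.4 and 3.5 together with (3.3). Applied to sentences about the sort $\mathbb N$, it reduces true arithmetic to the theory of $D$. ∎

By Lemma 1.2, this proves Theorem D. Theorems 3.2 and 3.6 also give Theorem C (i) and (ii).

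## §4. The Main Theorem

It remains to prove assertions (iii) and (iv) of Theorem C.

**Theorem 4.1.** *Let $k$, $k'$ be fields, and let $X$, $X'$ be sets with at least two elements.*

(i) *We have $\mathcal D_k(X)\equiv\mathcal D_{k'}(X')$ if and only if $\mathbb S(k)\equiv\mathbb S(k')$ and $\min(|X|,\aleph_0)=\min(|X'|,\aleph_0)$.*

(ii) *For each $n\ge2$ there is a sentence $\Psi_n$ whose models, among division rings finitely generated over their centres, are exactly the free skew fields of rank $n$ over their centres.*

We use the usual coding of finite objects in weak second-order logic. Words are coded by integers. Non-commutative polynomials, and matrices of them, are coded by their sequences of coefficients. A finite computation is described by quantifying over its sequence of intermediate results. In this way the arithmetic of such matrices, their evaluation at given ring elements, their fullness and the invertibility of their values are expressed by formulas independent of the ring.

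Let $E$ be a division ring and $\bar t=(t_1,\dots,t_n)$ a tuple in $E$. A *program* over $\bar t$ is a finite sequence in $E$ each of whose entries is one of the following:

- a central element, or one of the $t_i$;
- the difference or the product of two earlier entries;
- the inverse of an earlier non-zero entry.

Let $\mathrm{Pr}_{\bar t}(d,\nu)$ be the weak second-order formula saying that $d$ occurs in a program over $\bar t$ of length at most $\nu$. Then $\bar t$ generates $E$ over its centre if and only if $\mathbb S(E)\models\forall d\,\exists\nu\ \mathrm{Pr}_{\bar t}(d,\nu)$.

The next lemma is known (cf. [Schofield]); we include a short proof.

**Lemma 4.2.** *If $D=\mathcal D_k(X)$ is generated over $k$ by $n$ elements, then $|X|\le n$.*

*Proof.* Order $F\times F^{\mathrm{op}}$ lexicographically. By (F3), the algebras $D$ and $D^{\mathrm{op}}$ embed, with commuting images, in the division ring $M=k((F\times F^{\mathrm{op}}))$. Left multiplication by these images makes $M$ a $D$-bimodule, and the derivations $D\to M$ form a right $M$-vector space. Evaluation at $n$ generators embeds this space in $M^n$. By Lemma 1.2, evaluation on $X$ maps it onto $M^X$. Hence $|X|\le n$. ∎

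**Lemma 4.3.** *Let $X$ be $\{1,\dots,n\}$ or $\mathbb N$. Then $\mathcal D_k(X)$ is interpreted in $\mathbb S(k)$ by formulas without parameters which do not depend on $k$.*

*Proof.* By (F2), we may represent elements by triples $(u,A,v)$ over $k\langle X\rangle$ with $A$ full. Differences and products are represented by means of the identities
$$uA^{-1}v-u'A'^{-1}v'=\begin{pmatrix}u&-u'\end{pmatrix}\begin{pmatrix}A&0\\0&A'\end{pmatrix}^{-1}\begin{pmatrix}v\\v'\end{pmatrix},$$
$$uA^{-1}v\;u'A'^{-1}v'=\begin{pmatrix}u&0\end{pmatrix}\begin{pmatrix}A&-vu'\\0&A'\end{pmatrix}^{-1}\begin{pmatrix}0\\v'\end{pmatrix}.$$
The two block matrices are full by (F1). By (F1) and the Schur complement formula, $uA^{-1}v=0$ if and only if $\begin{pmatrix}A&v\\u&0\end{pmatrix}$ is not full. So equality and the ring operations are definable on triples. ∎

*Proof of Theorem 4.1* (i). Put $D=\mathcal D_k(X)$ and $D'=\mathcal D_{k'}(X')$, and suppose that $D\equiv D'$. By Theorem 3.6, $\mathbb S(D)\equiv\mathbb S(D')$. Restricting to the centres, which are $k$ and $k'$ by Lemma 1.3, gives $\mathbb S(k)\equiv\mathbb S(k')$.

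For each $n$, being generated over the centre by $n$ elements is a weak second-order property. By Lemma 4.2 it holds in $D$ exactly when $|X|\le n$, and similarly for $D'$. This gives the condition on the ranks.

For the converse, we first check that $\mathcal D_k(X)\equiv\mathcal D_k(\mathbb N)$ when $X$ is infinite. If $X_0\subset X$, then $k\langle X_0\rangle$ is a retract of $k\langle X\rangle$, so a full matrix over the former stays full over the latter. By (F1), the division subalgebra generated by $X_0$ is therefore $\mathcal D_k(X_0)$. Hence bijections between finite subsets of $X$ and of $\mathbb N$ induce isomorphisms between the division subalgebras they generate. Every element involves only finitely many letters, so these isomorphisms form a back-and-forth system.

We may thus assume that $X=X'$ is $\{1,\dots,n\}$ or $\mathbb N$. Then $\mathbb S(k)\equiv\mathbb S(k')$ implies $D\equiv D'$ by Lemma 4.3. ∎

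*Proof of Theorem 4.1* (ii). Let $\Psi_n$ say that there are an admissible pair $(a,b)$ and an $n$-tuple $\bar t$ such that the following statements hold in $\mathbb S_{a,b}$. In them we use ordinary notation for the arithmetic of $N_{a,b}$.

1. Every $d$ satisfies $\mathrm{Pr}_{\bar t}(d,\nu)$ for some $\nu$, and every central $d$ satisfies $\mathrm{Pr}_{\bar t}(d,1)$.
2. If $\nu\ge1$ and $\mathrm{Pr}_{\bar t}(\,\cdot\,,\nu)$ holds for $d$ and $d'$, then $\mathrm{Pr}_{\bar t}(\,\cdot\,,3\nu)$ holds for $d-d'$, for $dd'$, and for $d^{-1}$ if $d\ne0$.
3. For every $\nu$, some $d$ does not satisfy $\mathrm{Pr}_{\bar t}(d,\nu)$.
4. Every full matrix over the free algebra of rank $n$ over the centre becomes invertible when evaluated at $\bar t$.

First let $D$ be a free skew field of rank $n$. Take for $\bar t$ its letters and for $(a,b)$ two of them, say $(x,y)$. Then $\mathbb S_{a,b}\cong\mathbb S(D)$. Statements 1 and 2 are clear, and statement 4 is (F1).

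For statement 3, note that the function $d\mapsto\operatorname{rk}\partial_yd$ is at most $1$ on central elements and on letters. It is subadditive on differences and on products, and it is invariant under inversion. So $\mathrm{Pr}_{\bar t}(d,\nu)$ implies $\operatorname{rk}\partial_yd\le2^\nu$. On the other hand, $\operatorname{rk}\partial_y(y^m)=m$ for every $m\ge 1$. Hence statement 3 holds, and $D\models\Psi_n$.

Conversely, let $E$ be generated over its centre $C$ by $b_1,\dots,b_s$, and suppose that $(a,b)$ and $\bar t$ witness $E\models\Psi_n$. By statement 1 there is $\nu\ge1$ in $N_{a,b}$ such that $\mathrm{Pr}_{\bar t}(\,\cdot\,,\nu)$ holds for all the $b_j$ and for all elements of $C$. By statement 2, every $d\in E$ satisfies $\mathrm{Pr}_{\bar t}(d,3^m\nu)$ for some ordinary integer $m\ge0$.

If $N_{a,b}$ had a non-standard element $\mu$, then every $d\in E$ would satisfy $\mathrm{Pr}_{\bar t}(d,\mu\nu)$. This contradicts statement 3, so $(a,b)$ is standard.

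By (3.3), statements 1 and 4 now have their usual meaning. By statement 4 and (F1), evaluation at $\bar t$ extends to a homomorphism of $C$-algebras $\mathcal D_C(\{1,\dots,n\})\to E$. It is injective because its source is a division ring, and surjective by statement 1. This completes the proof of Theorem 4.1, and hence of Theorem C. ∎

**Corollary 4.4.** *Let $k$ be a finitely generated field, $X$ a finite set with at least two elements, and $D=\mathcal D_k(X)$.*

(i) *A single first-order sentence characterizes $D$ up to isomorphism among division rings finitely generated over their centres.*

(ii) *Every orbit of the group of ring automorphisms of $D$ on $D^m$ is definable without parameters.*

*Proof.* Choose generators $\bar c$ of the field $k$. Their ideal of relations over $\mathbb Z$ is finitely generated. So one weak second-order formula $\theta(\bar c')$ says that $\bar c'$ generates the centre and has the same ideal of relations as $\bar c$. For (i), take the conjunction of $\Psi_{|X|}$ and $(\exists\bar c'\,\theta)^*$.

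For (ii), write a given tuple as rational expressions in $\bar c$ and the letters. Its orbit consists of the values of the same expressions at tuples $(\bar c',\bar t)$ such that $\theta(\bar c')$ holds and $\bar t$ satisfies statements 1 and 4 above in $\mathbb S(D)$. This is a weak second-order condition, so Theorem 3.6 applies. ∎

**Remark 4.5.** Being algebraic over the prime field is a weak second-order property. Hence $\mathcal D_{\overline{\mathbb Q}}(X)$ and $\mathcal D_{\mathbb C}(X)$ are not elementarily equivalent, although their centres are. For finite $X$, Theorem D also shows that the free algebra $k\langle X\rangle$ and the free group on $X$ are definable in $\mathcal D_k(X)$, with the letters as parameters.

## References

[Amitsur] Amitsur, S. A., Rational identities and applications to algebra and geometry, J. Algebra 3 (1966), 304–359.

[Bergman-Dicks] Bergman, G. M. and Dicks, W., Universal derivations and universal ring constructions, Pacific J. Math. 79 (1978), 293–337.

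[Cohn1] Cohn, P. M., Skew fields. Theory of general division rings, Encyclopedia Math. Appl. 57, Cambridge Univ. Press, 1995.

[Cohn2] Cohn, P. M., Free ideal rings and localization in general rings, New Math. Monogr. 3, Cambridge Univ. Press, 2006.

[Cohn3] Cohn, P. M., The word problem for free fields, J. Symbolic Logic 38 (1973), 309–314; correction and addendum, ibid. 40 (1975), 69–74.

[Dembner-Franklin] Dembner, S. and Franklin, C., $\mathbb C(t)$ has the strict order property, preprint (2026), arXiv:2611.30227.

[Denef] Denef, J., The Diophantine problem for polynomial rings and fields of rational functions, Trans. Amer. Math. Soc. 242 (1978), 391–399.

[Fox] Fox, R. H., Free differential calculus. I, Ann. of Math. (2) 57 (1953), 547–560.

[Garg-Gurvits-Oliveira-Wigderson] Garg, A., Gurvits, L., Oliveira, R. and Wigderson, A., Operator scaling: theory and applications, Found. Comput. Math. 20 (2020), 223–290.

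[Kharlampovich-Myasnikov1] Kharlampovich, O. and Myasnikov, A., Elementary theory of free non-abelian groups, J. Algebra 302 (2006), 451–552.

[Kharlampovich-Myasnikov2] Kharlampovich, O. and Myasnikov, A., Tarski-type problems for free associative algebras, J. Algebra 500 (2018), 589–643.

[Kharlampovich-Myasnikov3] Kharlampovich, O. and Myasnikov, A., Equations in algebras, Internat. J. Algebra Comput. 28 (2018), 1517–1533.

[Lewin1] Lewin, J., Free modules over free algebras and free group algebras: the Schreier technique, Trans. Amer. Math. Soc. 145 (1969), 455–465.

[Lewin2] Lewin, J., Fields of fractions for group algebras of free groups, Trans. Amer. Math. Soc. 192 (1974), 339–346.

[Makanin] Makanin, G. S., Equations in a free group, Izv. Akad. Nauk SSSR Ser. Mat. 46 (1982), 1199–1273.

[Matiyasevich] Matiyasevich, Yu. V., Hilbert's tenth problem, MIT Press, 1993.

[Nies] Nies, A., Describing groups, Bull. Symbolic Logic 13 (2007), 305–339.

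[Pheidas] Pheidas, T., Hilbert's tenth problem for fields of rational functions over finite fields, Invent. Math. 103 (1991), 1–8.

[Rumely] Rumely, R. S., Undecidability and definability for the theory of global fields, Trans. Amer. Math. Soc. 262 (1980), 195–217.

[Scanlon] Scanlon, T., Decidability of some complicated structures definable in $\mathbb C(t)$, J. Symbolic Logic (2026), doi:10.1017/jsl.2026.10279.

[Schofield] Schofield, A. H., Representations of rings over skew fields, London Math. Soc. Lecture Note Ser. 92, Cambridge Univ. Press, 1985.

[Sela] Sela, Z., Diophantine geometry over groups VI: the elementary theory of a free group, Geom. Funct. Anal. 16 (2006), 707–730.

[Voiculescu] Voiculescu, D., The coalgebra of the free difference quotient and free probability, Internat. Math. Res. Notices (2000), no. 2, 79–106.
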